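\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\parindent0pt
\title{\bf Poisson automorphisms and doubly framed quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Reineke's factorization of a Poisson automorphism in terms of Euler characteristics of framed quiver moduli is derived from a single functional equation. The equation comes from a smooth projective family of doubly framed moduli spaces over the affine line. The proof needs no Hall algebras, Harder-Narasimhan filtrations, quantization or counting of rational points.
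\end{abstract}

\section{Introduction}

In \cite{RP}, M.~Reineke attaches a Poisson automorphism to a quiver without oriented cycles and determines its factorization by slopes, of the kind occurring in the wall-crossing formula of \cite{KS}. The factors are given by the Euler characteristics of the smooth models of \cite{SM}. The statement involves only commutative power series and complex varieties. Its proof, however, starts from the Harder-Narasimhan recursion \cite{HNS} in a Hall algebra over a finite field, integrates to a skew power series ring, shows that certain conjugations have a limit at $q=1$, and converts numbers of rational points into Betti numbers. The later treatments known to us work with motivic Hall algebras: the formula for the invariants of smooth models is reproved in \cite{Moz}, and the theorem is extended to quivers with potential in \cite{Br}, using ideas of \cite{Nag} and results of D.~Joyce.\\[1ex]
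In this paper, we prove the theorem without these tools. We consider two power series $Z^i$, $Y^i$ for each vertex $i$, subject to the equation
\begin{equation}\label{fe}
Z^i\cdot Y^i=1+x_i\cdot\prod_{\alpha:i\rightarrow j}Z^j\cdot\prod_{\alpha:j\rightarrow i}Y^j.
\end{equation}
The automorphisms in question transform solutions into solutions, and a solution is determined once each monomial has been assigned to either $Z$ or $Y$; both facts are immediate (section \ref{algebra}). In section \ref{geometry}, we construct the solution in which $Z$ receives the monomials of slope at most $\mu$. We use the moduli space of representations equipped with a vector $v$ and a covector $\lambda$ at the vertex $i$. Its torus fixed points give the left hand side of (\ref{fe}), and the hypersurface $\lambda(v)=1$ gives the right hand side. The factorization follows by comparing the solutions for consecutive slopes (section \ref{smpt}). Section \ref{examples} contains an example. The only results we import are King's construction of quiver moduli, standard properties of the Euler characteristic, and Ehresmann's theorem; they are stated in section \ref{tools}. Unlike the method of \cite{RP}, ours gives no information on individual Betti numbers.\\[1ex]
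Several ingredients have predecessors. The case $Y=1$ of (\ref{fe}) is the equation for Hilbert schemes of path algebras in \cite[Proposition 3.1]{RF}. In general, (\ref{fe}) has the shape of the cluster algebra relation \cite[Lemma 3.9]{CC}. The moduli spaces defining our $Z^i$ are those which describe theta functions in \cite[Theorem 1.4]{Br}. Encoding a framing by one extra vertex goes back to \cite{CB}, splitting it by a torus action is familiar from \cite{Nak}, and separating slopes degree by degree is the usual mechanism behind the ordered factorizations of \cite{KS}. What appears to be new is the direct geometric proof of (\ref{fe}) for an arbitrary slope, and the observation that it implies the theorem.

\section{Statement of the result}\label{statement}

We keep the notation of \cite{RP}. Thus $Q$ is a finite quiver without oriented cycles, whose vertex set $I=\{i_1,\ldots,i_r\}$ is numbered so that $k>l$ for every arrow $i_k\rightarrow i_l$. We put $\Lambda={\bf Z}I$ and $\Lambda^+={\bf N}I$, and fix a linear form $\Theta$ on $\Lambda$. A non-zero $d\in\Lambda^+$ has slope $\mu(d)=\Theta(d)/\dim d$, where $\dim d=\sum_id_i$. The set $\Lambda^+_\mu$ consists of $0$ and all $d$ of slope $\mu$. The skew-symmetrized Euler form has the matrix
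$$b_{ij}=\#\{\alpha:j\rightarrow i\}-\#\{\alpha:i\rightarrow j\}.$$
Representations are complex and finite-dimensional, and functions on $\Lambda^+$ are applied to them through their dimension vectors. A representation $M$ is semistable if $\mu(U)\leq\mu(M)$ for all subrepresentations $U\not=0$. For $d\not=0$, the smooth model $M^\Theta_{d,i}(Q)$ of \cite{SM} is the moduli space of pairs $(M,v)$, where $M$ is semistable of dimension vector $d$, and $0\not=v\in M_i$ is such that $\mu(U)<\mu(M)$ for all proper subrepresentations $U$ containing $v$. For $d=0$, it is a point. Writing $\chi$ for the Euler characteristic in singular cohomology, we set
$$Q^i_\mu=\sum_{d\in\Lambda^+_\mu}\chi(M^\Theta_{d,i}(Q))x^d\in{\bf Z}[[\Lambda^+_\mu]],\qquad x^d=\prod_{i\in I}x_i^{d_i}.$$
Let $B={\bf Q}[[x_i:i\in I]]$, with maximal ideal $\m$ and Poisson bracket $\{x_i,x_j\}=b_{ij}x_ix_j$. For $i\in I$ and $\mu\in{\bf Q}$, define continuous algebra automorphisms of $B$ by
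$$T_i(x_j)=x_j\cdot(1+x_i)^{b_{ij}},\qquad T_\mu(x_j)=x_j\cdot\prod_{i\in I}(Q^i_\mu)^{b_{ij}}.$$
Given $N\geq 1$, let $\mu_1>\ldots>\mu_s$ be the slopes of all $d$ with $1\leq\dim d\leq N$. For any other $\mu$, the map $T_\mu$ is the identity modulo $\m^{N+1}$. The descending product $\prod^\leftarrow_{\mu}T_\mu$ is the automorphism which, for every $N$, agrees with $T_{\mu_1}\circ\ldots\circ T_{\mu_s}$ modulo $\m^{N+1}$.

\begin{theorem}[{\cite[Theorem 2.1]{RP}}]\label{mainth} All $T_i$ and $T_\mu$ are Poisson automorphisms of $B$, and
$$T_{i_1}\circ\ldots\circ T_{i_r}=\prod^\leftarrow_{\mu\in{\bf Q}}T_\mu.$$
\end{theorem}

\section{The functional equation}\label{algebra}

In this section, we record the formal properties of equation (\ref{fe}).\\[1ex]
Let $\mathcal{G}$ be the set of tuples $F=(F^i)_{i\in I}$ of series in $1+\m$. Products, inverses, automorphisms of $B$ and the extraction $[x^d]$ of a coefficient are applied to tuples entry by entry. Every $F\in\mathcal{G}$ defines a continuous algebra automorphism $S_F$ of $B$ by
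\begin{equation}\label{sf}
S_F(x_i)=x_i\cdot\prod_{j\in I}(F^j)^{b_{ji}}=x_i\cdot\prod_{\alpha:i\rightarrow j}F^j\cdot\prod_{\alpha:j\rightarrow i}(F^j)^{-1}.
\end{equation}
For example, $T_\mu=S_{Q_\mu}$. Evaluating on the $x_i$, we find
\begin{equation}\label{comp}
S_F\circ S_G=S_{F\cdot S_F(G)}.
\end{equation}

\begin{definition} A pair $(Z,Y)\in\mathcal{G}\times\mathcal{G}$ is called a solution if it satisfies (\ref{fe}) for all $i\in I$.
\end{definition}

\begin{lemma}\label{formal} Let $(Z,Y)$ be a solution.
\begin{enumerate}
\item\label{act} For every $F\in\mathcal{G}$, the pair $(F\cdot S_F(Z),F^{-1}\cdot S_F(Y))$ is a solution.
\item\label{unique} Let $(Z',Y')$ be another solution. Suppose that, for each $d$ with $\dim d\leq N$, we have $[x^d]Z=[x^d]Z'$ or $[x^d]Y=[x^d]Y'$. Then the two solutions agree modulo $\m^{N+1}$.
\end{enumerate}
\end{lemma}

\proof For part \ref{act}, apply $S_F$ to (\ref{fe}) and substitute (\ref{sf}). For part \ref{unique}, note that for $d\not=0$, the $x^d$-coefficient of (\ref{fe}) expresses $[x^d]Z^i+[x^d]Y^i$ through coefficients of smaller degree. The claim follows by induction on $\dim d$.\hb

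\begin{lemma}\label{start} There is a solution of the form $(P,1)$ such that $S_P=T_{i_1}\circ\ldots\circ T_{i_r}$.
\end{lemma}

\proof Define $P^i=1+x_i\prod_{\alpha:i\rightarrow j}P^j$ successively for $i=i_1,\ldots,i_r$. Then $(P,1)$ is a solution. Let $P_k$ arise from $P$ by replacing the entries at $i_{k+1},\ldots,i_r$ by $1$. For $i=i_k$, formula (\ref{sf}) and the numbering of the vertices give $S_{P_{k-1}}(1+x_i)=P^i$. Moreover, $T_i=S_G$ for the tuple $G$ with entry $1+x_i$ at $i$ and $1$ elsewhere. Hence $S_{P_{k-1}}\circ T_{i_k}=S_{P_k}$ by (\ref{comp}). Since $P_0=1$ and $P_r=P$, we are done.\hb

\section{Doubly framed quiver moduli}\label{geometry}

In this section, we fix $\mu\in{\bf Q}$, put $\theta=\Theta-\mu\cdot\dim$, and construct a solution $(Z_\mu,Y_\mu)$ from Euler characteristics of moduli spaces.

\subsection{Recollections}\label{tools}

We use the following three facts.
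\begin{enumerate}
\item[(A)] (\cite{King}; see also \cite{RM}.) Consider any finite quiver, possibly with oriented cycles, and a dimension vector $e$ with entry $1$ at a vertex $\infty$. Let $R$ be the vector space of representations on fixed spaces of dimensions $e$, and let $G$ be the base change group at the vertices other than $\infty$. Let $\eta$ be a rational linear form with $\eta(e)=0$ and $\eta(e')\not=0$ for all $0<e'<e$. Then the representations with $\eta(U)\leq 0$ for all subrepresentations $U$ form an open subset of $R$ on which $G$ acts freely. This subset has a geometric quotient, which is smooth and is projective over ${\rm Spec}\,{\bf C}[R]^G$.
\item[(B)] The Euler characteristic of complex varieties is additive over decompositions into locally closed subvarieties, multiplicative in products, and preserved by bijective morphisms. If ${\bf C}^*$ acts algebraically on $X$, then $\chi(X)=\chi(X^{{\bf C}^*})$ (see \cite{BB}).
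\item[(C)] (Ehresmann; see \cite[Theorem 9.3]{V}.) If $h:X\rightarrow{\bf C}$ is a proper submersion of manifolds, then $X$ is diffeomorphic to $h^{-1}(1)\times{\bf C}$.
\end{enumerate}

\subsection{The moduli spaces}

\begin{definition}\label{triples} For $n,p\in\Lambda^+$, a triple of type $(n,p)$ consists of a representation $M$ of $Q$ and tuples of linear maps $f=(f_i:{\bf C}^{n_i}\rightarrow M_i)_i$ and $g=(g_i:M_i\rightarrow{\bf C}^{p_i})_i$. It is called stable if
\begin{enumerate}
\item[(a)] $\theta(U)\leq 0$ for all subrepresentations $U$ contained in ${\rm Ker}(g)$,
\item[(b)] $\theta(M/U)>0$ for all proper subrepresentations $U$ containing ${\rm Im}(f)$.
\end{enumerate}
\end{definition}

The triples on fixed spaces $M_i$ of dimensions $d_i$ form a vector space $R$. The group $G_d=\prod_i{\rm GL}(M_i)$ acts on it by base change, an element $\varphi$ sending $f$ to $\varphi f$ and $g$ to $g\varphi^{-1}$.

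\begin{lemma}\label{moduli} The stable triples form an open subset of $R$ on which $G_d$ acts freely. It has a smooth geometric quotient $X_d(n,p)$, which is projective over ${\rm Spec}\,{\bf C}[R]^{G_d}$.
\end{lemma}

\proof Add to $Q$ a vertex $\infty$, with $n_i$ arrows $\infty\rightarrow i$ and $p_i$ arrows $i\rightarrow\infty$. Triples are representations of this quiver of dimension vector $d+\infty$. Define $\eta=\theta-\varepsilon\cdot\dim$ on $\Lambda$, and extend it by $\eta(d+\infty)=0$. For small rational $\varepsilon>0$ and all $0<e\leq d$, the number $\eta(e)$ is non-zero, and it is positive exactly if $\theta(e)>0$. The subrepresentations vanishing at $\infty$ correspond to the $U\subset{\rm Ker}(g)$, and $\eta$ takes the value $\eta(U)$ on them. The others correspond to the $U\supset{\rm Im}(f)$, and $\eta$ takes the value $-\eta(M/U)$. Thus (A) applies, and its open subset is given by (a) and (b).\hb

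We form the generating series
$$E(n,p)=\sum_{d\in\Lambda^+}\chi(X_d(n,p))x^d,\qquad Z^i_\mu=E(i,0),\qquad Y^i_\mu=E(0,i).$$
They have constant term $1$, since $X_0(n,p)$ is a point. If $f=0$ and $g=0$, a stable triple has $M=0$, as one sees by taking $U=M$ in (a) and $U=0$ in (b). In particular, $E(0,0)=1$.

\begin{lemma}\label{mult} We have $E(n'+n'',p'+p'')=E(n',p')\cdot E(n'',p'')$. Consequently,
$$E(n,p)=\prod_{i\in I}(Z^i_\mu)^{n_i}(Y^i_\mu)^{p_i}.$$
\end{lemma}

\proof A direct sum $(M'\oplus M'',f'\oplus f'',g'\oplus g'')$ of triples of types $(n',p')$ and $(n'',p'')$ is stable if and only if both summands are. Indeed, (a) and (b) for $M'$ follow by testing $U\oplus 0$ and $U\oplus M''$, respectively, and likewise for $M''$. Conversely, given $U\subset M'\oplus M''$, apply (a) or (b) to $U\cap M'$ and to the image of $U$ in $M''$, and add the results.\\[1ex]
Let $X=X_d(n'+n'',p'+p'')$, and write $f=(f',f'')$ and $g=(g',g'')$. We let $t\in{\bf C}^*$ act on $X$ by multiplying $f''$ by $t$ and $g''$ by $t^{-1}$. On a direct sum, this is the base change $1\oplus t$, so direct sums are fixed points. Conversely, if a point is fixed by $t=2$, there is an automorphism $\varphi$ of $M$ with
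$$\varphi f'=f',\quad\varphi f''=2f'',\quad g'\varphi=g',\quad g''\varphi=2g''.$$
For large $k$, the representation $M$ is the direct sum of $M'={\rm Ker}(\varphi-1)^k$ and $M''={\rm Im}(\varphi-1)^k$. The four equations show that $f'$ maps to $M'$, that $f''$ maps to $M''$, that $g'(M'')=0$, and that $g''(M')=0$. So the triple is a direct sum. The decomposition is unique, because $G_d$ acts freely and hence any such decomposition has $1\oplus 2=\varphi$. Taking direct sums therefore gives a bijective morphism
$$\coprod_{d'+d''=d}X_{d'}(n',p')\times X_{d''}(n'',p'')\rightarrow X^{{\bf C}^*},$$
and (B) proves the lemma.\hb

\subsection{A family over the affine line}

\begin{proposition}\label{key} The pair $(Z_\mu,Y_\mu)$ is a solution.
\end{proposition}

\proof Fix a vertex $i=i_l$, and put $n=\sum_{\alpha:i\rightarrow j}j$ and $p=\sum_{\alpha:j\rightarrow i}j$. By Lemma \ref{mult}, we have to show that
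$$E(i,i)=1+x_i\cdot E(n,p).$$
We compare the coefficients of $x^d$ for $d\not=0$. A triple of type $(i,i)$ is a representation $M$ with a vector $v\in M_i$ and a covector $\lambda\in M_i^*$. As noted above, stability forces $(v,\lambda)\not=(0,0)$. So both coefficients vanish if $d_i=0$, and we may assume $d_i>0$. Consider the function
$$h:X_d(i,i)\rightarrow{\bf C},\qquad h(M,v,\lambda)=\lambda(v).$$
{\it The map $h$ is a submersion.} This already holds on the set of stable triples, since $(0,0)$ is the only critical point of the pairing $M_i\times M_i^*\rightarrow{\bf C}$.\\[1ex]
{\it The map $h$ is proper.} By Lemma \ref{moduli}, it suffices to see that $h$ generates ${\bf C}[R]^{G_d}$. The base change acting on each $M_{i_k}$ by $t^{l-k}$ fixes $v$ and $\lambda$, and it multiplies every map $M_\alpha$ by a positive power of $t$. Letting $t\rightarrow 0$, we see that an invariant $\psi$ depends only on $(v,\lambda)$. Fix $v_0,\lambda_0$ with $\lambda_0(v_0)=1$. The group ${\rm GL}(M_i)$ is transitive on the pairs with a given non-zero value of $\lambda(v)$. Hence $\psi(v,\lambda)=\psi(\lambda(v)v_0,\lambda_0)$ on a dense set, and $\psi$ is a polynomial in $h$.\\[1ex]
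{\it There is a bijective morphism $X_{d-i}(n,p)\rightarrow h^{-1}(1)$.} On $h^{-1}(1)$, we can normalize $(v,\lambda)=(v_0,\lambda_0)$. Write $M_i={\bf C}v\oplus M'_i$ with $M_i'={\rm Ker}(\lambda)$, and put $M'_j=M_j$ for $j\not=i$. The remaining base changes form the group $\prod_j{\rm GL}(M'_j)=G_{d-i}$. For $\alpha:i\rightarrow j$, the map $M_\alpha$ amounts to a map $M'_i\rightarrow M'_j$ and a vector $M_\alpha v\in M'_j$. For $\alpha:j\rightarrow i$, it amounts to a map $M'_j\rightarrow M'_i$ and a covector $\lambda M_\alpha$ on $M'_j$. As $Q$ has no loops, the normalized triples are thus the same as the triples $(M',f,g)$ of type $(n,p)$.\\[1ex]
The subrepresentations of $M$ killed by $\lambda$ are exactly the subrepresentations of $M'$ killed by $g$. The subrepresentations of $M$ containing $v$ are exactly the $U={\bf C}v\oplus U'$ for subrepresentations $U'$ of $M'$ containing ${\rm Im}(f)$, and $M/U$ has the same dimension vector as $M'/U'$. So $(M,v,\lambda)$ is stable if and only if $(M',f,g)$ is, which gives the morphism.\\[1ex]
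By (C) and (B), we conclude that $\chi(X_d(i,i))=\chi(h^{-1}(1))=\chi(X_{d-i}(n,p))$.\hb

\section{Smooth models and the proof of Theorem \ref{mainth}}\label{smpt}

We identify $Q_\mu$ as the part of largest slope in $Z_\mu$, and then apply the lemmas of section \ref{algebra}.

\subsection{Smooth models}

\begin{lemma}\label{support} The series $Z^i_\mu-Q^i_\mu$ involves only monomials $x^d$ with $\mu(d)<\mu$, and $Y^i_\mu-1$ involves only monomials with $\mu(d)>\mu$.
\end{lemma}

\proof Consider a stable triple of dimension vector $d\not=0$. For type $(0,i)$, condition (b) with $U=0$ gives $\mu(d)>\mu$. For type $(i,0)$, condition (a) with $U=M$ gives $\mu(d)\leq\mu$. If $\mu(d)=\mu$, then (a) for a pair $(M,v)$ says that $M$ is semistable, while (b) says that $v\not=0$ and that $\mu(U)<\mu$ for all proper $U$ containing $v$. Thus $X_d(i,0)=M^\Theta_{d,i}(Q)$ in this case.\hb

\subsection{The factorization}\label{fact}

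Fix $N\geq 1$, and write $\equiv$ for congruence modulo $\m^{N+1}$. Let $\mu_1>\ldots>\mu_s$ be as in section \ref{statement}, and choose any rational $\mu_{s+1}<\mu_s$. For consecutive slopes $\mu=\mu_k$ and $\nu=\mu_{k+1}$, we claim that
\begin{equation}\label{step}
Z_\mu\equiv Q_\mu\cdot T_\mu(Z_\nu).
\end{equation}
By Proposition \ref{key} and part \ref{act} of Lemma \ref{formal}, the tuples
$$Z'=Q_\mu\cdot T_\mu(Z_\nu),\qquad Y'=Q_\mu^{-1}\cdot T_\mu(Y_\nu)$$
form a solution. Give $x^d$ the weight $\Theta(d)-\mu\cdot\dim d$. By Lemma \ref{support}, all terms of $Z_\nu-1$ have negative weight. No term of $Y_\nu$ of degree at most $N$ has negative weight, since in these degrees a slope larger than $\nu$ is at least $\mu$. Now $Q_\mu$ has weight zero, so $T_\mu$ and multiplication by $Q_\mu^{\pm1}$ preserve weights. Therefore
\begin{eqnarray*}
Z'&\equiv&Q_\mu+\mbox{terms of negative weight},\\
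Y'&\equiv&\mbox{terms of non-negative weight}.
\end{eqnarray*}
By Lemma \ref{support}, the solution $(Z_\mu,Y_\mu)$ has the same form. So, up to degree $N$, the first components agree in non-negative weight and the second components agree in negative weight. Part \ref{unique} of Lemma \ref{formal} now proves (\ref{step}).\\[1ex]
By (\ref{comp}), the congruence (\ref{step}) gives $S_{Z_\mu}\equiv T_\mu\circ S_{Z_\nu}$. At the two ends, Lemma \ref{support} gives $Z_{\mu_{s+1}}\equiv 1$ and $Y_{\mu_1}\equiv 1$. The latter implies $Z_{\mu_1}\equiv P$ for the solution $(P,1)$ of Lemma \ref{start}, again by part \ref{unique} of Lemma \ref{formal}. Hence
\begin{equation}\label{trunc}
T_{i_1}\circ\ldots\circ T_{i_r}=S_P\equiv S_{Z_{\mu_1}}\equiv T_{\mu_1}\circ\ldots\circ T_{\mu_s}.
\end{equation}
Since $N$ was arbitrary, the factorization is proved.

\subsection{The Poisson property}

It remains to see that all factors preserve the bracket. For a continuous algebra automorphism $S$, put $D_S(a,b)=\{Sa,Sb\}-S\{a,b\}$. The chain rule and the definition give
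\begin{eqnarray*}
D_S(a,b)&=&\sum_{j,k\in I}S(\partial_ja\cdot\partial_kb)\,D_S(x_j,x_k),\\
D_{S\circ S'}(a,b)&=&D_S(S'a,S'b)+S(D_{S'}(a,b)).
\end{eqnarray*}
In particular, $S$ is Poisson if all $D_S(x_j,x_k)$ vanish. This is the case for $T_i$, since
$$D_{T_i}(x_j,x_k)=(b_{ij}+b_{ji})\,b_{ik}\,\frac{x_i}{1+x_i}\,T_i(x_jx_k)=0.$$
We show by induction on $N$ that $D_{T_\mu}(x_j,x_k)\in\m^N$ for all $\mu,j,k$, the case $N=1$ being clear. Assume this for some $N$, and use the notation of section \ref{fact}. Every $T_\mu$ is the identity modulo $\m^2$. So the two formulas above show that, modulo $\m^{N+1}$, the elements $D_S(x_j,x_k)$ add up when the $T_\mu$ are composed. As $\m^{N+1}$ is a Poisson ideal, (\ref{trunc}) yields
$$\sum_{\mu}D_{T_\mu}(x_j,x_k)\equiv D_{T_{i_1}\circ\ldots\circ T_{i_r}}(x_j,x_k)=0,$$
where only $\mu_1,\ldots,\mu_s$ can contribute. By the definition of $T_\mu$, the series $D_{T_\mu}(x_j,x_k)$ involves only monomials $x_jx_kx^d$ with $0\not=d\in\Lambda^+_\mu$. Thus different slopes cannot cancel, and each summand lies in $\m^{N+1}$. This completes the induction and the proof of Theorem \ref{mainth}.\hb

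\section{An example}\label{examples}

Equation (\ref{fe}) and Lemma \ref{support} give a recursion over the integers for the Euler characteristics of the smooth models. Take the generalized Kronecker quiver $K_m$, with $m$ arrows from $j$ to $i$, and let $\Theta=j^*$ and $\mu=1/2$. With $x=x_i$ and $y=x_j$, the equations read
$$Z^iY^i=1+x(Y^j)^m,\qquad Z^jY^j=1+y(Z^i)^m.$$
A non-constant monomial $x^ay^b$ is assigned to $Z$ if $a\geq b$, and to $Y$ otherwise. Modulo $\m^4$, we find
$$\begin{array}{ll}
Z^i=1+x+mxy,&Y^i=1+\binom{m}{2}xy^2,\\[1ex]
Z^j=1+mxy+\binom{m}{2}x^2y,\quad&Y^j=1+y+m(m-1)xy^2.
\end{array}$$
The coefficient of $x^2y^2$ in the first equation then gives
$$\chi(M^\Theta_{2i+2j,i}(K_m))=m^2(m-1)-\binom{m}{2}=\frac{m(m-1)(2m-1)}{2}.$$
For $m=2$, we obtain $Q^i_{1/2}=1+2xy+3x^2y^2+\ldots$, in agreement with the formula $Q^i_{1/2}=(1-xy)^{-2}$ of \cite[Section 6.1]{RP}.

\end{document}
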